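\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[teor]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\dens}{\operatorname{dens}}

\begin{document}

\title{A dichotomy for separably injective Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zippin proved that $c_0$ is the only infinite-dimensional separable Banach space which is separably injective. We extend this theorem to arbitrary density: an infinite-dimensional separably injective space either has $\ell_\infty$ as a quotient, or has each of its separable subspaces inside a copy of $c_0$. The second alternative therefore holds whenever the density is less than the continuum, and the first holds for Grothendieck spaces. We deduce that the weakly compactly generated separably injective spaces of density less than $\aleph_\omega$ are exactly the spaces isomorphic to some $c_0(\Gamma)$, a statement which fails at $\aleph_\omega$. Finally, we show that all iterated twisted sums of spaces $c_0(\Gamma)$ are Lipschitz isomorphic to spaces $c_0(\Gamma)$. All results are proved in {\sf ZFC}.
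\end{abstract}

\maketitle

\section{Introduction}

A Banach space $E$ is \emph{separably injective} if operators into $E$ extend from $Y$ to $X$ whenever $Y\subset X$ and $X$ is separable. It is \emph{universally separably injective} if this holds as soon as $Y$ is separable. Sobczyk's theorem says that $c_0$ is separably injective, and Zippin \cite{Z} proved that there is no other infinite-dimensional separable example, up to isomorphism.

Nonseparable examples abound, as Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno showed in \cite{ACCGM,book}. They characterized the universally separably injective spaces of infinite dimension as those in which every separable subspace lies in a copy of $\ell_\infty$. (That theorem is not affected by the corrigendum \cite{corr}.) Their examples of separably injective spaces are of two kinds. Some resemble $c_0$, like the twisted sums of spaces $c_0(\Gamma)$ and the $C(K)$ spaces with $K$ of finite height. The others are large, like $\ell_\infty/c_0$, the $\mathcal L_\infty$ ultraproducts and the $C(K)$ spaces with $K$ an infinite $F$-space.

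In this paper we prove that this division is a theorem. Following \cite{book}, call a space \emph{$c_0$-upper-saturated} if each of its separable subspaces is contained in a subspace isomorphic to $c_0$. Our main result, Theorem~\ref{main}, is the following.

\medskip
\noindent\emph{An infinite-dimensional separably injective Banach space is either $c_0$-upper-saturated or has $\ell_\infty$ as a quotient, and not both.}
\medskip

The separable case is Zippin's theorem. Quotients cannot be replaced by subspaces, because it is consistent that some infinite-dimensional $1$-separably injective $C(K)$ space contains no copy of $\ell_\infty$ \cite{AK}, and such a space is not $c_0$-upper-saturated. The closest earlier restriction on size that we know is the one derived from Ostrovskii's argument \cite{O} in \cite[Section 3]{ACCGM}: an infinite-dimensional $\lambda$-separably injective space with $\lambda<2$ has density at least $\mathfrak c$. Our theorem makes no assumption on the constant.

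Section 3 contains the main new step. An operator on a separably injective space which fixes a copy of $C(\omega^\omega)$ must fix a copy of $\ell_1(\mathfrak c)$. In Section 4 we prove the dichotomy, and deduce that infinite-dimensional separably injective Grothendieck spaces map onto $\ell_\infty$. In Section 5 we obtain uniqueness up to isomorphism: a weakly Lindel\"of determined separably injective space of density less than $\aleph_\omega$ is isomorphic to some $c_0(\Gamma)$. Section 6 treats iterated twisted sums of spaces $c_0(\Gamma)$, for which uniqueness survives in the Lipschitz category.

These results fall short of a full classification. We do not describe the separably injective spaces that map onto $\ell_\infty$, and we do not decide whether every $c_0$-upper-saturated space is Lipschitz isomorphic to some $c_0(\Gamma)$.

\section{Background}

Scalars are real, subspaces are closed and $\N=\{1,2,\dots\}$. We write $C(\omega^\omega)$ for $C[0,\omega^\omega]$. An operator \emph{fixes a copy of} $Y$ if it is bounded below on a subspace isomorphic to $Y$. If $E$ is separably injective, there is $\lambda\ge 1$ such that extensions can be found with norm at most $\lambda$ times the original norm, and $E$ is then called \emph{$\lambda$-separably injective}. Such a space is an $\mathcal L_\infty$-space and has Pe\l czy\'nski's property $(V)$ \cite[Section 3]{ACCGM}.

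A $c_0$-upper-saturated space is separably injective, by Sobczyk's theorem. It is also Asplund, since its separable subspaces have separable duals.

\subsection{The Szlenk index}
For a weak*-compact set $K\subset X^*$, let $s_\e(K)$ be what remains of $K$ after removing all relatively weak*-open subsets of norm diameter at most $\e$. Let $\Sz(K,\e)$ be the least integer $N$ with $s_\e^N(K)=\varnothing$, and $\infty$ if there is none. We put $\Sz(X,\e)=\Sz(B_{X^*},\e)$. The next fact is standard.

\begin{lema}\label{image}
Let $Y\subset X$, let $\rho:X^*\to Y^*$ be the restriction map and let $K\subset X^*$ be weak*-compact. Then $\Sz(\rho K,\e)\le \Sz(K,\e/2)$. In particular, $\Sz(Y,\e)\le\Sz(X,\e/2)$.
\end{lema}

\begin{proof}
Let $y^*\in\rho K\setminus\rho(s_{\e/2}K)$. Let $O$ be the union of the relatively open subsets of $K$ which have diameter at most $\e/2$ and meet $\rho^{-1}(y^*)$. Then $\rho K\setminus\rho(K\setminus O)$ is a relative neighbourhood of $y^*$, and all its points are within $\e/2$ of $y^*$. Hence $s_\e(\rho K)\subset\rho(s_{\e/2}K)$. Now iterate.
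\end{proof}

\subsection{Three classical theorems}
We use the following results; see also the survey \cite{Rsurvey}.

\begin{itemize}
\item[(A)] (Alspach \cite{A}.) If $U:C[0,1]\to E$ is an operator and $\Sz(U^*B_{E^*},\e)=\infty$ for some $\e>0$, then $U$ fixes a copy of $C(\omega^\omega)$.
\item[(JZ)] (Johnson and Zippin \cite{JZ1,JZ2}.) Every quotient of $c_0$ is isomorphic to a subspace of $c_0$. Every infinite-dimensional $\mathcal L_\infty$-subspace of $c_0$ is isomorphic to $c_0$.
\item[(R)] (Rosenthal \cite{R}.) An operator on $C[0,1]$ whose adjoint has nonseparable range fixes a copy of $C[0,1]$.
\end{itemize}

\section{Operators that fix a copy of $C(\omega^\omega)$}

Amir \cite{Amir} showed that $C(\omega^\omega)$ is not separably injective. He split convergent sequences in two and proved that a projection then gains norm at each level of derivation. His argument uses the convergence of the evaluation functionals, and this is lost when they are extended to a larger space. We replace limits by means, which are supplied by the absence of surjections onto $\ell_\infty$. A \emph{mean} is a positive functional $M$ on $\ell_\infty$ with $M(1)=1$.

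\begin{lema}\label{mean}
Suppose that $R:E\to\ell_\infty$ is not onto, and let $\delta>0$. There are a mean $M$ and a sequence of signs $\sigma\in\{-1,1\}^{\N}$ such that
$$|M(\sigma\cdot Rx)|\le\delta\|x\|\qquad(x\in E).$$
\end{lema}

\begin{proof}
The adjoint $R^*$ is not bounded below. So there is a measure $\nu$ on $\beta\N$ with $\|\nu\|=1$ and $\|R^*\nu\|<\delta/2$. Put $M=|\nu|$ and write $\nu=hM$ with $|h|=1$. The unit ball of $\ell_\infty$ is the closed convex hull of the sequences of signs. Thus we can choose $\sigma$ with $\|R\|(1-\nu(\sigma))<\delta/2$. Since
$$\|\sigma M-\nu\|=\int|\sigma-h|\,dM=\int(1-\sigma h)\,dM=1-\nu(\sigma),$$
we get $\|R^*(\sigma M)\|<\delta$.
\end{proof}

\begin{teor}\label{operator}
Let $E$ be separably injective and let $Q:E\to W$ be an operator which fixes a copy of $C(\omega^\omega)$. Then there is an operator $R:W\to\ell_\infty$ such that $RQ$ is onto. In particular, $Q$ fixes a copy of $\ell_1(\mathfrak c)$.
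\end{teor}

\begin{proof}
The last assertion follows from the first. Indeed, $\ell_\infty$ contains $\ell_1(\mathfrak c)$, and its unit vectors lift through $RQ$ to a bounded family in $E$.

For the first assertion, suppose that no such $R$ exists. Let $E$ be $\lambda$-separably injective and assume $\|Q\|=1$. There are $a>0$ and an operator $j:C(\omega^\omega)\to E$ with $\|j\|\le a$ and $\|Qjf\|\ge\|f\|$ for all $f$. Fix an integer $n>2\lambda a$ and put $\delta=1/(2\lambda a)$.

Consider the tree $\N^{\le n}$ of sequences of length at most $n$. Write $|s|$ for the length of $s$, $sm$ for $s$ followed by $m$, and $t|k$ for the initial segment of $t$ of length $k$. Let $[s]$ be the set of \emph{leaves} $t\in\N^n$ which extend $s$. Let $X$ be the closed span in $\ell_\infty(\N^n)$ of the functions $1_{[s]}$, $s\in\N^{\le n}$. This is a unital algebra with spectrum $[0,\omega^n]$. We may therefore regard $X$, isometrically, as a subspace of $C(\omega^\omega)$.

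\smallskip
\noindent\emph{A tree of functionals.}
For each leaf $t$, the Hahn--Banach theorem gives $w_t^*\in B_{W^*}$ with $w_t^*(Qjf)=f(t)$ for all $f\in X$. We define $w_s^*\in B_{W^*}$ for the other nodes by downward induction on $|s|$. Suppose that all the $w^*_{sm}$ have been defined, and put $R_sw=(w^*_{sm}(w))_m$. The operator $R_sQ$ is not onto. Let $M_s$ and $\sigma_s$ be the mean and the signs that Lemma~\ref{mean} provides for it, and set $w_s^*=M_s\circ R_s$. The functionals $x_s^*=Q^*w_s^*$ have norm at most $1$ and satisfy, for $x\in E$ and $|s|<n$,
\begin{equation}\label{tree}
M_s\big((x^*_{sm}(x))_m\big)=x_s^*(x),\qquad
\big|M_s\big((\sigma_s(m)\,x^*_{sm}(x))_m\big)\big|\le\delta\|x\|.
\end{equation}

We also iterate the means. For $\varphi\in\ell_\infty(\N^n)$, put $\mathbb E_t\varphi=\varphi(t)$ if $t$ is a leaf, and
$$\mathbb E_s\varphi=M_s\big((\mathbb E_{sm}\varphi)_m\big)\qquad(|s|<n).$$
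Each $\mathbb E_s$ is linear and positive, takes $1$ to $1$, and depends only on the restriction of $\varphi$ to $[s]$. By the first part of \eqref{tree},
\begin{equation}\label{bary}
\mathbb E_s\big(t\mapsto x_t^*(x)\big)=x_s^*(x)\qquad(x\in E).
\end{equation}

\smallskip
\noindent\emph{A separable superspace.}
For $|s|<n$, let $g_s\in\ell_\infty(\N^n)$ be equal to $\sigma_s(m)$ on $[sm]$ for each $m$, and to $0$ off $[s]$. Let $Z$ be the closed span of $X$ and the functions $g_s$. Since $Z$ is separable, $j|_X$ has an extension $T:Z\to E$ with $\|T\|\le\lambda a$.

Fix a leaf $t=(t_1,\dots,t_n)$. For $0\le k<n$ put $\e_k(t)=\sigma_{t|k}(t_{k+1})$ and
$$f_{t,k}=\sum_{m\le t_{k+1}}\sigma_{t|k}(m)\,1_{[(t|k)m]},\qquad h_{t,k}=g_{t|k}-f_{t,k}.$$
Then $f_{t,k}\in X$, so $x_t^*(Tf_{t,k})=f_{t,k}(t)=\e_k(t)$. The function $h_{t,k}$ is bounded by $1$. It is supported by the leaves $u$ with $u|k=t|k$ and $u_{k+1}>t_{k+1}$, and these sets of leaves are disjoint for different $k$. Hence $\|\sum_k\e_k(t)h_{t,k}\|\le1$. Writing $\varphi_k(t)=\e_k(t)\,x_t^*(Tg_{t|k})$, we obtain
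\begin{equation}\label{growth}
\sum_{k=0}^{n-1}\big(1-\varphi_k(t)\big)=-x_t^*\Big(T\sum_{k=0}^{n-1}\e_k(t)h_{t,k}\Big)\le\lambda a
\qquad(t\in\N^n).
\end{equation}

\smallskip
\noindent\emph{Averaging.}
Let $|s|=k<n$. On $[sm]$ we have $\varphi_k(t)=\sigma_s(m)\,x_t^*(Tg_s)$. So \eqref{bary} gives $\mathbb E_{sm}\varphi_k=\sigma_s(m)\,x^*_{sm}(Tg_s)$. By the second part of \eqref{tree},
$$|\mathbb E_s\varphi_k|\le\delta\|Tg_s\|\le\tfrac12 .$$
This holds for every $s$ of length $k$, and so $|\mathbb E_\varnothing\varphi_k|\le\frac12$. Applying $\mathbb E_\varnothing$ to \eqref{growth} yields $n/2\le\lambda a$, contrary to the choice of $n$.
\end{proof}

\section{The dichotomy}

We now have to describe the separably injective spaces without copies of $C(\omega^\omega)$. Here we follow the plan of Zippin's proof \cite{Z}. The next lemma is a finite-index form of his approximation lemma. We prove it because the uniformity of the constants is needed: the extensions we use take values outside the separable subspace we start from.

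\begin{lema}\label{approx}
Let $F$ be a nonzero separable Banach space with $\Sz(F,\e)=N<\infty$. Put $K=B_{F^*}$ and regard $F$ as a subspace of $\ell_\infty(K)$. There is an operator $S:c_0\to\ell_\infty(K)$ with $\|S\|\le N$ such that, for each $x\in B_F$, some $y\in 2B_{c_0}$ satisfies $\|x-Sy\|\le2\e$.
\end{lema}

\begin{proof}
Let $d\le1$ be a metric for the weak* topology of $K$, and put $K_i=s_\e^i(K)$. By compactness, $K_{N-1}$ can be partitioned into finitely many nonempty sets of norm diameter at most $\e$. Call these the \emph{roots}. For $i<N-1$ and $m\in\N$, the set
$$\{k\in K_i:\ 2^{-m}<d(k,K_{i+1})\le2^{1-m}\}$$
is relatively compact in $K_i\setminus K_{i+1}$. Partition it into finitely many nonempty sets $A$ of norm diameter at most $\e$ and $d$-diameter at most $2^{-m}$, and put $r(A)=2^{-m}$. Together with the roots, these sets form a countable partition $\mathcal P$ of $K$.

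Choose $p_A\in A$ for each $A\in\mathcal P$. If $A\subset K_i\setminus K_{i+1}$ is not a root, choose a point of $K_{i+1}$ within $d$-distance $2r(A)$ of $p_A$. Call the member $A^-$ of $\mathcal P$ which contains that point the \emph{parent} of $A$. Every point of $A$ is then within $d$-distance $3r(A)$ of a point of $A^-$. Let $D_A$ be the union of $A$ and all its descendants. Each point of $K$ lies in at most $N$ of the sets $D_A$. So
$$Sy=\sum_{A\in\mathcal P}y_A1_{D_A}$$
defines an operator on $c_0(\mathcal P)$ of norm at most $N$. We view $c_0(\mathcal P)$ as a coordinate quotient of $c_0$.

Let $x\in B_F$. Choose $\eta>0$ so that $|x(k)-x(k')|\le\e$ whenever $d(k,k')\le3N\eta$. Let $\Phi\subset\mathcal P$ be a finite set which is closed under taking parents and contains the roots and all $A$ with $r(A)\ge\eta$. Put $y_A=x(p_A)$ for roots, $y_A=x(p_A)-x(p_{A^-})$ for the other $A\in\Phi$, and $y_A=0$ for $A\notin\Phi$. Then $\|y\|\le2$.

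Let $k\in A\in\mathcal P$, and let $B$ be the first of $A,A^-,A^{--},\dots$ which belongs to $\Phi$. The sum defining $(Sy)(k)$ telescopes to $x(p_B)$. There is $k'\in B$ with $d(k,k')\le3N\eta$, and $\|k'-p_B\|\le\e$. Therefore $|x(k)-(Sy)(k)|\le2\e$.
\end{proof}

\begin{prop}\label{small}
An infinite-dimensional separably injective space $E$ without copies of $C(\omega^\omega)$ is $c_0$-upper-saturated.
\end{prop}

\begin{proof}
Let $E$ be $\lambda$-separably injective and let $F\subset E$ be separable. Embed $F$ isometrically in $C[0,1]$ and extend the inclusion of $F$ in $E$ to $U:C[0,1]\to E$. Restriction to $F$ maps $U^*B_{E^*}$ onto $B_{F^*}$. By (A) and Lemma~\ref{image}, $\Sz(F,\e)<\infty$ for every $\e>0$.

Fix $\e=1/(8\lambda)$. There is $N$ such that $\Sz(F,\e)\le N$ for all separable $F\subset E$. Otherwise, by Lemma~\ref{image}, a sequence of separable subspaces with unbounded indices would span a separable $F'$ with $\Sz(F',\e/2)=\infty$.

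Given a nonzero separable $F\subset E$, take $S$ as in Lemma~\ref{approx}. Extend the inclusion of $F$ in $E$ to the separable space $\overline{F+S(c_0)}$, with norm at most $\lambda$, and compose the extension with $S$. We obtain $S_F:c_0\to E$ with $\|S_F\|\le\lambda N$ and the following property: for each $x\in F$ there is $y\in c_0$ with
\begin{equation}\label{quarter}
\|y\|\le2\|x\|,\qquad\|x-S_Fy\|\le\|x\|/4 .
\end{equation}

Every separable subspace of the $\mathcal L_\infty$-space $E$ lies in an infinite-dimensional separable $\mathcal L_\infty$-subspace $F_0$. It suffices to show that $F_0$ is isomorphic to $c_0$. Define inductively $F_{k+1}=\overline{F_k+S_{F_k}(c_0)}$. Repeated use of \eqref{quarter} writes each $x\in F_0$ as
$$x=\sum_{k\ge0}S_{F_k}y_k,\qquad\|y_k\|\le2\cdot4^{-k}\|x\|.$$
So $F_0$ is contained in the range of the bounded operator
$$c_0(c_0)\to E,\qquad (z_k)_{k\ge0}\mapsto\sum_{k\ge0}2^{-k}S_{F_k}z_k .$$
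Thus $F_0$ is a quotient of a subspace of $c_0$, and hence is isomorphic to a subspace of a quotient of $c_0$. By (JZ), it is isomorphic to $c_0$.
\end{proof}

\begin{teor}\label{main}
For an infinite-dimensional separably injective Banach space $E$, the following are equivalent.
\begin{itemize}
\item[(a)] $E$ is $c_0$-upper-saturated.
\item[(b)] $E$ is an Asplund space.
\item[(c)] $E$ contains no copy of $\ell_1$.
\item[(d)] $E$ contains no copy of $\ell_1(\mathfrak c)$.
\item[(e)] $\ell_\infty$ is not a quotient of $E$.
\item[(f)] $E$ contains no copy of $C(\omega^\omega)$.
\item[(g)] $E$ contains no copy of $C[0,1]$.
\end{itemize}
\end{teor}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d)$\Rightarrow$(e) hold in every Banach space, and so does (c)$\Rightarrow$(g). Theorem~\ref{operator}, applied to the identity of $E$, gives (e)$\Rightarrow$(f). Proposition~\ref{small} gives (f)$\Rightarrow$(a).

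For (g)$\Rightarrow$(c), suppose that $E$ contains $\ell_1$. Extend the inclusion to a copy of $C[0,1]$ containing $\ell_1$. The adjoint of the extension has nonseparable range, so (R) applies.
\end{proof}

Since $\dens\ell_\infty=\mathfrak c$, we have:

\begin{cor}
An infinite-dimensional Banach space of density less than $\mathfrak c$ is separably injective if and only if it is $c_0$-upper-saturated.
\end{cor}

Under {\sf CH} there is an infinite-dimensional Grothendieck $C(K)$ space without $\ell_\infty$ as a quotient \cite{T}, and it is consistent that there is one of density less than $\mathfrak c$ \cite{B}. Neither can happen for separably injective spaces. Recall that $E$ is \emph{$\aleph_2$-injective} if operators into $E$ extend from $Y$ to $X$ whenever $Y\subset X$ and $\dens X\le\aleph_1$.

\begin{cor}
Let $E$ be infinite-dimensional. If $E$ is a separably injective Grothendieck space, or if $E$ is $\aleph_2$-injective, then $\ell_\infty$ is a quotient of $E$.
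\end{cor}

\begin{proof}
Otherwise $E$ is $c_0$-upper-saturated. It is then a nonreflexive Asplund space, so its dual ball is weak* sequentially compact but not weakly compact. Hence $E$ is not Grothendieck. Having property $(V)$, it contains a complemented copy of $c_0$. But $c_0$ is not $\aleph_2$-injective: it is uncomplemented in the Johnson--Lindenstrauss space of an almost disjoint family of size $\aleph_1$ \cite[Section 6]{ACCGM}.
\end{proof}

\section{Weakly Lindel\"of determined spaces}

Weakly Lindel\"of determined (WLD) spaces include the weakly compactly generated spaces and their subspaces. The class is stable under quotients and does not contain $\ell_\infty$. Godefroy, Kalton and Lancien \cite[Sections 4 and 5]{GKL} characterized $c_0(\Gamma)$, for $|\Gamma|<\aleph_\omega$, among weakly compactly generated spaces by its Lipschitz structure. We characterize it by separable injectivity. The induction on the density below is like theirs, with a game in place of their renorming.

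\begin{teor}\label{wld}
A WLD Banach space of density less than $\aleph_\omega$ is separably injective if and only if it is isomorphic to $c_0(\Gamma)$ for some set $\Gamma$.
\end{teor}

\begin{proof}
The spaces $c_0(\Gamma)$ are separably injective. For the converse we may assume that $E$ is nonseparable, by Zippin's theorem. By Theorem~\ref{main}, $E$ is $c_0$-upper-saturated, and so Asplund. A WLD Asplund space has a shrinking Markushevich basis \cite[Theorem 6.3]{HMVZ}. This is a biorthogonal system $(x_\gamma,f_\gamma)_{\gamma\in\Gamma}$ with the $x_\gamma$ spanning a dense subspace of $E$ and the $f_\gamma$ spanning a norm dense subspace of $E^*$. Note that $|\Gamma|=\dens E$, and that each $f\in E^*$ vanishes on all but countably many $x_\gamma$. For $I\subset\Gamma$, let $E_I$ be the closed span of $\{x_\gamma:\gamma\in I\}$. Let $D$ be the set of rational linear combinations of the $x_\gamma$. Each element of $D$ has a finite support in $\Gamma$.

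\smallskip
\noindent\emph{Step 1: a game.}
Fix $C\in\N$. Player I chooses $y_1\in D\cap B_E$. Once $y_k$ has been played, Player II chooses a finite set $a_k\subset\Gamma$, and Player I chooses $y_{k+1}\in D\cap B_E$ with support disjoint from $a_k$. Player I wins if $\|y_1+\dots+y_k\|>C$ for some $k$. The game is open, hence determined. We claim that Player II has a winning strategy for some $C$.

If not, fix a winning strategy of Player I for each $C$. There is a countable $I\subset\Gamma$ such that all these strategies produce vectors supported in $I$ as long as Player II plays subsets of $I$. Take an operator $J:E_I\to c_0$ and $b>0$ with $\|y\|\le\|Jy\|\le b\|y\|$, and consider the strategy for some $C\ge b+1$.

Suppose that $y_1,\dots,y_k$ have been played, and put $u_k=J(y_1+\dots+y_k)$. Consider the answers of Player I to a sequence of finite sets increasing to $I$. They are bounded and are eventually annihilated by each $f_\gamma$, so they are weakly null. Player II can therefore force $|Jy_{k+1}|\le2^{-k}$ on the finitely many coordinates where $|u_k|>2^{-k}$. Then
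$$\|u_{k+1}\|\le\max(\|u_k\|,b)+2^{-k}.$$
All the partial sums have norm less than $b+1$, and Player I loses. This proves the claim. Fix such a $C$ and a winning strategy $\tau$ of Player II.

\smallskip
\noindent\emph{Step 2: closed sets.}
For each $y\in D$ fix $g_y\in B_{E^*}$ with $g_y(y)=\|y\|$. Call $I\subset\Gamma$ \emph{closed} if the following two conditions hold.
\begin{itemize}
\item The strategy $\tau$ plays subsets of $I$ as long as Player I plays vectors supported in $I$.
\item If $y\in D$ is supported in $I$, then $g_y(x_\gamma)=0$ for all $\gamma\notin I$.
\end{itemize}
Every infinite subset of $\Gamma$ lies in a closed set of the same cardinality, and the union of a nonempty chain of closed sets is closed.

Let $I_1\subset\dots\subset I_k$ be closed, put $I_0=\varnothing$, and let $y_i\in E_{I_i\setminus I_{i-1}}$. Then
\begin{equation}\label{blocks}
\tfrac12\max_i\|y_i\|\le\|y_1+\dots+y_k\|\le C\max_i\|y_i\|.
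\end{equation}
It suffices to check this for $y_i\in D\cap B_E$ supported in $I_i\setminus I_{i-1}$, with $C$ in place of the right-hand side; density and homogeneity do the rest. The second condition gives $\|y_1+\dots+y_i\|\le\|y_1+\dots+y_k\|$ for each $i$, and so the lower estimate. The first condition shows that $y_1,\dots,y_k$ is a legal play against $\tau$, which gives the upper estimate.

\smallskip
\noindent\emph{Step 3: induction on the cardinality.}
We claim that each $G\subset\Gamma$ with $|G|\le\aleph_n$ has a partition into countable sets $G_\alpha$ such that
\begin{equation}\label{sum}
2^{-n}\max_\alpha\|y_\alpha\|\le\Big\|\sum_\alpha y_\alpha\Big\|\le C^n\max_\alpha\|y_\alpha\|
\end{equation}
for all finite sums with $y_\alpha\in E_{G_\alpha}$. This is trivial for $n=0$. Let $|G|\le\aleph_{n+1}$. Cover $G$ by a continuous increasing chain $(I_\xi)_{\xi<\omega_{n+1}}$ of sets of cardinality at most $\aleph_n$, with $I_0=\varnothing$ and all the others closed. Apply the inductive hypothesis to each $G\cap(I_{\xi+1}\setminus I_\xi)$, and combine the resulting partitions by means of \eqref{blocks}.

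\smallskip
\noindent\emph{Step 4: conclusion.}
Take $G=\Gamma$ and discard the empty pieces. By \eqref{sum}, $E$ is isomorphic to the $c_0$-sum of $|\Gamma|$ nonzero separable spaces $E_\alpha=E_{G_\alpha}$, which are uniformly complemented in $E$. In particular, $E$ contains a complemented copy of $c_0(\Gamma)$.

The spaces $E_\alpha$ embed in $c_0$ with uniformly bounded distortion. Otherwise countably many of them would span a separable subspace of $E$ which does not embed in $c_0$. They are also separably injective with a common constant, so their copies in $c_0$ are uniformly complemented. Thus $E$ is isomorphic to a complemented subspace of $c_0(\Gamma)$. Pe\l czy\'nski's decomposition method shows that $E$ is isomorphic to $c_0(\Gamma)$.
\end{proof}

\begin{remark}
Both hypotheses are needed. The Johnson--Lindenstrauss spaces of density $\aleph_1$ are separably injective and are not isomorphic to any $c_0(\Gamma)$. Bell and Marciszewski \cite{BM} constructed an Eberlein compactum $K$ of weight $\aleph_\omega$ and finite height such that $C(K)$ is not isomorphic to any $c_0(\Gamma)$. This space is weakly compactly generated, and it is separably injective by \cite[Section 4]{ACCGM}.
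\end{remark}

\section{Iterated twisted sums of spaces $c_0(\Gamma)$}

Aharoni and Lindenstrauss \cite{AL} showed that a Johnson--Lindenstrauss space is Lipschitz isomorphic to a space $c_0(\Gamma)$. Deville, Godefroy and Zizler \cite{DGZ} proved the same for $C(K)$ with $K$ of finite height. We extend this to all spaces obtained from the $c_0(\Gamma)$ by finitely many twisted sums. The next lemma is a version, for arbitrary $\Gamma$ and nonlinear maps, of Kalton's lifting results for $\ell_\infty/c_0$ \cite{K}. It rests on the point-finite covers of $c_0(I)$, as in Pelant's work \cite{P}.

\begin{lema}\label{lift}
Let $M\subset c_0(I)$. Every Lipschitz map $f:M\to\ell_\infty(\Gamma)/c_0(\Gamma)$ has a Lipschitz lifting $G:M\to\ell_\infty(\Gamma)$.
\end{lema}

\begin{proof}
We may assume that $0\in M$, $f(0)=0$ and $f$ is $1$-Lipschitz. Let $F:M\to\ell_\infty(\Gamma)$ be any lifting with $F(0)=0$. For $j\in\mathbb Z$, round every coordinate towards zero to a multiple of $2^{-j}$. In each class of points of $M$ with the same rounding choose a representative, choosing $0$ in its own class. Let $m_j(x)$ be the representative of $x$, so that $\|x-m_j(x)\|\le2^{1-j}$. For $p\in M$ and $k\in\mathbb Z$ put
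$$N(p,k)=\{m_j(x):\ j\le k,\ x\in M,\ \|x-p\|\le2^{-j-1}\}.$$
This set is finite. For fixed $j$, only the finitely many coordinates where $|p|\ge2^{-j-1}$ can have nonzero rounding. If $2^{-j-1}>\|p\|$, the only representative that occurs is $0$.

Say that $(p,k)$ is \emph{good at} $\gamma\in\Gamma$ if
$$|F(p)(\gamma)-F(m)(\gamma)|\le\|p-m\|+2^{-k}\qquad\text{for all }m\in N(p,k).$$
Each pair is good at all but finitely many $\gamma$, and the pairs $(0,k)$ are good everywhere.

Suppose that $(p,k)$ and $(x,l)$ are good at $\gamma$, and put $d=\|x-p\|$. Let $j$ be the largest integer with $j\le\min(k,l)$ and $d\le2^{-j-1}$. Then $2^{-j}\le2^{-k}+2^{-l}+4d$, and $m_j(x)$ belongs to both $N(p,k)$ and $N(x,l)$. Hence
$$|F(p)(\gamma)-F(x)(\gamma)|\le d+4\cdot2^{-j}+2^{-k}+2^{-l}\le17d+5(2^{-k}+2^{-l}).$$
Now define
$$G(x)(\gamma)=\sup\{F(p)(\gamma)-5\cdot2^{-k}-17\|x-p\|:\ (p,k)\text{ is good at }\gamma\}.$$
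If $(x,l)$ is good at $\gamma$, the preceding estimate gives $|G(x)(\gamma)-F(x)(\gamma)|\le5\cdot2^{-l}$. In particular $G(0)=0$, so $G$ is a $17$-Lipschitz map into $\ell_\infty(\Gamma)$. Letting $l\to\infty$ shows that $G(x)-F(x)\in c_0(\Gamma)$ for every $x\in M$.
\end{proof}

\begin{teor}
Suppose that $E$ has subspaces $0=E_0\subset E_1\subset\dots\subset E_n=E$ with each $E_k/E_{k-1}$ isomorphic to a space $c_0(\Gamma_k)$. Then $E$ is Lipschitz isomorphic to a space $c_0(\Gamma)$.
\end{teor}

\begin{proof}
By induction on $n$, we may assume that $Z=E/E_1$ is Lipschitz isomorphic to some $c_0(I)$. Let $q:E\to Z$ be the quotient map. Extend an isomorphism of $E_1$ onto $c_0(\Gamma_1)$ to an operator $J:E\to\ell_\infty(\Gamma_1)$. It induces an operator $Z\to\ell_\infty(\Gamma_1)/c_0(\Gamma_1)$, which has a Lipschitz lifting $G$ by Lemma~\ref{lift}. The map
$$x\mapsto\big(Jx-G(qx),\,qx\big)$$
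is Lipschitz from $E$ into $c_0(\Gamma_1)\times Z$. It is onto, because adding elements of $E_1$ to $x$ changes the first coordinate arbitrarily and fixes the second. Its inverse is Lipschitz, because $x\mapsto(Jx,qx)$ is an isomorphic embedding.
\end{proof}

We do not know whether the same conclusion holds for every space satisfying the conditions of Theorem~\ref{main}.

\end{document}
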